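\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\tD}{\widetilde{\Diff}_0(S^1)}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Flux}{\operatorname{Flux}}
\newcommand{\Cal}{\operatorname{Cal}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Zo}{\mathring{Z}}

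\title[Area-preserving extensions of circle actions]{The Euler Number and Area-Preserving Extensions of Circle Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Maruyama showed that the flux homomorphism of a non-orientable surface with one boundary component transgresses to the Euler class. Hence a surface group action on the boundary circle has an area-preserving extension only if its Euler number is zero. We prove converses. Every smooth action with Euler number zero extends after a single trivial handle is added. In genus at least two, if it has no finite orbit, it extends on a subgroup of finite index. If it is projective, it extends as it stands. We also remove the boundary condition from their simplicity theorem: the group of all zero-flux diffeomorphisms, which may move the boundary, is perfect, and its proper normal subgroups fix the boundary pointwise.
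\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a compact connected surface with $\partial N=S^1$, and let $\omega$ be an area density on $N$. We write $G(N)$ for the identity component of the group of $\omega$-preserving $C^\infty$ diffeomorphisms, and $\res\colon G(N)\to\Diff_0(S^1)$ for restriction to the boundary. Let $\Gamma_g$ be the fundamental group of the closed oriented surface of genus $g\ge1$. We say that an action $\rho\colon\Gamma_g\to\Diff_0(S^1)$ \emph{extends over $N$} if it lifts to a homomorphism $\Gamma_g\to G(N)$. This paper is about which actions extend.

If the area is ignored, every action on the circle extends to the M\"obius band \cite{Ghys91}. Every surface group action also extends to the disk after stabilization \cite{Bowden11}, that is, after composition with the map $\Gamma_{g+k}\to\Gamma_g$ that collapses $k$ handles. Once the area has to be preserved, the Euler number $e(\rho)$ is an obstruction. For the disk this is due to Tsuboi \cite{Tsuboi00}, who used the Calabi invariant. For non-orientable surfaces it follows from a theorem of Kim and Maruyama.

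\begin{thm}[{\cite[Section 3]{KM25}}]\label{Thm:KM}
Let $N$ be non-orientable, let $\eta$ be a twisted $1$-form with $d\eta=\omega$, and let $\lambda$ be a closed $1$-form. The homomorphism $\Flux_\lambda(f)=\int_N(\eta-f^*\eta)\wedge\lambda$ on $\ker(\res)$ transgresses to
\[
\Big(\int_N\omega\Big)\Big(\int_{\partial N}\lambda\Big)\,\eu\in H^2(\Diff_0(S^1);\RR).
\]
\end{thm}

The class of $\partial N$ is non-zero in $H_1(N;\RR)$, so the coefficient can be made non-zero. Thus $\res^*\eu=0$, and an action that extends has $e(\rho)=0$.

Our main results say that this necessary condition is also sufficient, in several senses. In Theorems~\ref{Thm:main} and~\ref{Thm:direct} and Corollary~\ref{Cor:H2}, $N$ is a non-orientable surface or the disk.

\begin{thm}[The Euler number is the only obstruction]\label{Thm:main}
Let $\rho\colon\Gamma_g\to\Diff_0(S^1)$ be a homomorphism.
\begin{enumerate}
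\item We have $e(\rho)=0$ if and only if the stabilization $\Gamma_{g+1}\to\Gamma_g\to\Diff_0(S^1)$ by one handle extends over $N$.
\item Suppose that $g\ge2$, and that $\rho$ has no finite orbit or is not injective. Then $e(\rho)=0$ if and only if the restriction of $\rho$ to some subgroup of finite index extends over $N$.
\end{enumerate}
\end{thm}

With an unspecified number of handles, the first assertion can be derived from the perfectness of suitable diffeomorphism groups, as in \cite{Bowden11}. Commutator length is unbounded in the area-preserving setting \cite{GG04}, however. So that argument gives no bound on the number of handles, and it says nothing about $\rho$ itself or about finite covers.

We deduce Theorem~\ref{Thm:main} from criteria under which $\rho$ extends with no modification. Two simple loops that cross at the base point and are otherwise disjoint are said to form a \emph{handle}.

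\begin{thm}[Extension without stabilization]\label{Thm:direct}
In each of the following cases, $\rho$ extends over $N$ if and only if $e(\rho)=0$.
\begin{enumerate}
\item The genus is at least two, and there is a handle $(a,b)$ such that $\rho(b)$ has exactly two fixed points, both hyperbolic, and $\rho(a)$ does not exchange them.
\item Some non-separating simple closed curve acts trivially.
\item The image of $\rho$ lies in $\PSL_2(\RR)$.
\end{enumerate}
\end{thm}

The hypothesis in (1) is $C^1$-open. All our extensions are supported in an arbitrarily thin collar, so they exist on every surface with boundary. It also follows that Theorem~\ref{Thm:KM} accounts for every class in degree two that is a transgression.

\begin{cor}\label{Cor:H2}
The image of $\res_*\colon H_2(G(N);\ZZ)\to H_2(\Diff_0(S^1);\ZZ)$ is the kernel of the Euler class. The kernel of $\res^*$ on $H^2(\Diff_0(S^1);\RR)$ is $\RR\cdot\eu$.
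\end{cor}

The second theorem of \cite{KM25} concerns the group $G_\partial(N)$ of area-preserving diffeomorphisms that are isotopic to the identity relative to a neighborhood of $\partial N$. It states that, for non-orientable $N$, the common kernel $\ker(\Flux_\partial)$ of the homomorphisms $\Flux_\lambda$ on $G_\partial(N)$ is simple. This leaves room for an invariant of Calabi type on diffeomorphisms that are non-trivial near the boundary. We show that $G(N)$ has no such invariant. Let $K(N)\subset G(N)$ be the group of time-one maps of area-preserving isotopies with zero flux, with no condition on the boundary (see Section~\ref{Sec:normal}).

\begin{thm}[Simplicity up to the boundary]\label{Thm:normal}
Let $N$ be non-orientable. Every normal subgroup $H$ of $K(N)$ other than $\{\id\}$ and $K(N)$ satisfies
\[
\ker(\Flux_\partial)\subset H\subset\ker(\res).
\]
In particular, $K(N)$ is perfect and is the commutator subgroup of $G(N)$.
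\end{thm}

The main tool for the extension theorems is the \emph{Escape Trick} (Lemma~\ref{Lem:escape}). A circle action induces an area-preserving action on the half-cylinder $S^1\times[0,\infty)\subset T^*S^1$, which has infinite area. If we cut off the generators, the surface relation fails, and we call the resulting error the defect. When $e(\rho)=0$, the cut-off can be arranged so that the defect splits into two pieces. One avoids the repelling fibers of a chosen generator $b$, and the other avoids its attracting fibers. Contraction along the circle is expansion along the fibers. So the positive powers of $b$ carry the first piece to infinity, and the negative powers carry the second. Far from the boundary the other generators act trivially, and there they can be changed to cancel the defect.

\begin{rmk}
We do not know whether every action with Euler number zero extends with no modification at all. Theorem~\ref{Thm:main}(2) leaves out genus one and faithful actions with a finite orbit. Theorem~\ref{Thm:main}(1) has no exceptions.
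\end{rmk}

\subsection*{Organization}
Section~\ref{Sec:prelim} collects facts on surface groups and on the half-cylinder. Section~\ref{Sec:deform} constructs the deformation of the generators that governs the cut-off. Section~\ref{Sec:frag} contains a fragmentation lemma and an absorption lemma. In Section~\ref{Sec:escape} we prove the Escape Trick, Theorem~\ref{Thm:direct} and Theorem~\ref{Thm:main}(1). Theorem~\ref{Thm:main}(2) is proved in Section~\ref{Sec:virtual}, and Theorem~\ref{Thm:normal} in Section~\ref{Sec:normal}.

\section{Preliminaries}\label{Sec:prelim}

All diffeomorphisms are smooth, $S^1=\RR/\ZZ$, and $[f,g]=fgf^{-1}g^{-1}$. We use Moser's theorem \cite{Moser65} in its relative and parametric forms. For densities, see \cite[Appendix]{KM25}.

\subsection{Handles and Euler numbers}
A handle $(a,b)$ of $\Gamma_g$ is part of a presentation
\begin{equation}\label{eq:pres}
\Gamma_g=\big\langle a,b,a_1,b_1,\dots,a_{g-1},b_{g-1}\ \big|\ [a,b]=[a_1,b_1]\cdots[a_{g-1},b_{g-1}]\big\rangle .
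\end{equation}
If $(a,b)$ is a handle, so are $(b,a)$ and $(a,b^{-1})$.

Let $\tD$ be the group of diffeomorphisms of $\RR$ that commute with $x\mapsto x+1$. We have $e(\rho)=0$ if and only if $\rho$ lifts to $\tD$. In that case, arbitrary lifts of the generators satisfy the relation in \eqref{eq:pres}. Passing to a subgroup of finite index multiplies $e(\rho)$ by the index.

For $g\ge2$, we regard $\Gamma_g$ as a cocompact Fuchsian group. We say that two non-trivial elements \emph{cross} if their axes meet transversely.

\begin{lem}\label{Lem:cross}
Every $b\ne1$ is crossed by some element. If $a$ crosses $b$, then so do $a^k$ and $b^ka$ for $k\ge1$, and $(a,b)$ is a handle of a subgroup of finite index.
\end{lem}

\begin{proof}
Axes are dense among geodesics, which gives the first assertion. Two hyperbolic elements cross if and only if their commutator has trace less than $2$, and $[b^ka,b]$ is conjugate to $[a,b]$. Since $[a,b]$ is hyperbolic, its trace is then less than $-2$. Hence $\langle a,b\rangle$ uniformizes a one-holed torus in which $a,b$ form a handle; see \cite{Goldman09} for these classical facts. By Scott's theorem \cite{Scott78}, a compact core of the cover associated with a finitely generated subgroup of $\Gamma_g$ embeds in a finite cover of the surface.
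\end{proof}

\subsection{The half-cylinder and the Calabi invariant}
Let $Z=S^1\times[0,\infty)$, with coordinates $(x,y)$ and area form $dx\wedge dy$, and let $\Zo=\{y>0\}$. The \emph{cotangent lift} of $f\in\Diff_0(S^1)$ is
\[
\hat f(x,y)=\big(f(x),\,y/f'(x)\big).
\]
It preserves $\beta=y\,dx$, and $f\mapsto\hat f$ is a homomorphism. A \emph{collar extension} of $\rho$ is an action on $Z$ by compactly supported area-preserving diffeomorphisms in which each $\gamma$ acts as $\widehat{\rho(\gamma)}$ near $\partial Z$.

\begin{lem}\label{Lem:collar}
If $\rho$ has a collar extension, then it extends over every $N$.
\end{lem}

\begin{proof}
On a collar of $\partial N$ write $\omega=w(x,t)\,|dx\,dt|$, and put $y=\int_0^tw(x,t')\,dt'$. Then $\omega=|dx\,dy|$. Conjugation by $(x,y)\mapsto(x,\delta y)$ takes area-preserving maps to area-preserving maps. For small $\delta$ it moves the supports of all generators into the collar, and we extend by the identity. The resulting maps are isotopic to the identity, because a Dehn twist in the collar is undone by turning the boundary. By Moser's theorem they lie in $G(N)$.
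\end{proof}

Let $\cE$ be the group of diffeomorphisms $F$ of $Z$ that agree with a cotangent lift near $\partial Z$, agree with a cotangent lift outside a compact set, and satisfy
\[
F^*\beta-\beta=d\sigma_F\qquad\text{with }\sigma_F\in C^\infty_c(\Zo).
\]
They preserve area, and $\sigma_{FF'}=\sigma_F\circ F'+\sigma_{F'}$. Hence $\Cal(F)=\int_Z\sigma_F\,dx\,dy$ is a homomorphism $\cE\to\RR$.

By a \emph{rectangle} we mean a set $\Delta=J\times(y_0,y_1)$, where $J$ is an open arc that is not dense in $S^1$ and $0<y_0<y_1<\infty$. The group $G_c(\Delta)$ of area-preserving diffeomorphisms with compact support in $\Delta$ is contained in $\cE$, and $\Cal$ restricts to its usual Calabi invariant. By Banyaga's theorem \cite{Banyaga78}, the kernel of $\Cal$ in $G_c(\Delta)$ is perfect.

\subsection{Slow lifts}
By a \emph{path from $f$ to the identity} we mean a smooth family $f_s\in\tD$, $s\in\RR$, with $f_s=f$ for $s\le0$ and $f_s=\id$ for $s\ge1$.

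\begin{lem}[Slow lifts]\label{Lem:slow}
Given such a path, for all small $\kappa>0$ there is a compactly supported $F_\kappa\in\cE$ that equals $\hat f$ near $\partial Z$. In the coordinates $(x,s)$ on $\Zo$, where $s=\kappa\log y$, it satisfies $F_\kappa(x,s)=(f_s(x),s)+O(\kappa)$ uniformly.
\end{lem}

\begin{proof}
Put $S(x,Y)=Yf_{\kappa\log Y}(x)$. Define $F_\kappa(x,y)=(X,Y)$ by
\[
y=\partial_xS=Yf_s'(x),\qquad X=\partial_YS=f_s(x)+\kappa\,\partial_sf_s(x),\qquad s=\kappa\log Y.
\]
For small $\kappa$, the function $\partial_x\partial_YS=f_s'+\kappa\,\partial_sf_s'$ is bounded below by a positive constant. So $(x,Y)\mapsto(x,y)$ and $(x,Y)\mapsto(X,Y)$ are diffeomorphisms of $Z$, and $F_\kappa$ is well defined. It equals $\hat f$ where $Y\le1$, and it is the identity where $Y\ge e^{1/\kappa}$. Moreover,
\[
Y\,dX-y\,dx=d(XY-S)=d\big(\kappa Y\partial_sf_s(x)\big),
\]
so $F_\kappa\in\cE$. Finally, $\kappa\log Y-\kappa\log y=O(\kappa)$, which gives the estimate.
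\end{proof}

The maps $(x,s)\mapsto(f_s(x),s)$ are bi-Lipschitz. Hence the same estimate holds for any fixed word in slow lifts, and the corresponding word in the paths.

Conjugating a slow lift by a dilation in $y$, we obtain compactly supported area-preserving maps that equal $\hat f$ on a given compact set. In the same way we obtain maps that equal $\hat f$ near $\partial Z$ and are supported in a given neighborhood of $\partial Z$. We call all of these \emph{cut-offs} of $\hat f$.

\section{Deformation of the generators}\label{Sec:deform}

We need to deform a product of commutators to the identity while keeping control of finitely many of its values.

\begin{defn}
A non-empty finite set $Q\subset S^1$ is \emph{interlaced} for a group of circle diffeomorphisms if every image of $Q$ under the group either equals $Q$ or has exactly one point in each component of $S^1\setminus Q$.
\end{defn}

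A single point is always interlaced, and this is the only case needed outside Section~\ref{Sec:virtual}. If $Q$ has $m$ points, we list its preimage in $\RR$ as an increasing sequence $(q_i)_{i\in\ZZ}$, so that $q_{i+m}=q_i+1$. We put $I_i=(q_i,q_{i+1})$, and use the same notation for the image of $I_i$ in $S^1$.

\begin{lem}\label{Lem:deform}
Let $a_j,b_j\in\tD$ for $1\le j\le h$, and put $c=\prod_j[a_j,b_j]$. Suppose that $Q$ is interlaced for the group that they generate, and that $c(I_i)\cap I_i\ne\varnothing$ for all $i$. Then there are paths $a_{j,s},b_{j,s}$ from $a_j,b_j$ to the identity such that $c_s=\prod_j[a_{j,s},b_{j,s}]$ satisfies $c_s(I_i)\cap I_i\ne\varnothing$ for all $i$ and $s$.
\end{lem}

\begin{proof}
Consider the images of $Q$ under the terminal subwords of the word $c$, including the empty one. Say that $n$ distinct sets occur. Between two consecutive points of one of them there is exactly one point of each of the others. Thus each consists of every $n$-th point of their union. After a conjugation in $\tD$, we may therefore assume that $q_i=i/m$ and that each of these sets lifts to a coset of $\frac1m\ZZ$. Then $c(q_i)=q_i+\tau$ for all $i$, and the hypothesis says that $|\tau|<1/m$.

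Follow the point $q_0$ through the word $c$. For one factor $[f,g]$, let $x_0$ be the point to which it is applied, and put
\[
x_1=g^{-1}(x_0),\quad x_2=f^{-1}(x_1),\quad x_3=g(x_2),\quad x_4=f(x_3).
\]
An increasing bijection between cosets of $\frac1m\ZZ$ is a translation. Hence, for all $l\in\frac1m\ZZ$,
\begin{equation}\label{eq:marks}
\begin{aligned}
g(x_1+l)&=x_0+l,&\qquad g(x_2+l)&=x_3+l,\\
f(x_2+l)&=x_1+l,&\qquad f(x_3+l)&=x_4+l.
\end{aligned}
\end{equation}
Put $\mu=x_2-x_1$, $\mu'=x_3-x_0$, $\nu=x_3-x_2$ and $\nu'=x_4-x_1$. Together with $x_0$, these four numbers are linear coordinates for $(x_0,\dots,x_4)$, and
\begin{equation}\label{eq:gaps}
x_4-x_0=(\mu'-\mu)+(\nu'-\nu).
\end{equation}
Since $g$ is increasing, either $\mu=\mu'\in\frac1m\ZZ$, or $\mu$ and $\mu'$ lie in the same component of $\RR\setminus\frac1m\ZZ$. The same is true of $\nu$ and $\nu'$.

We deform in three steps. First, in all factors at once, move $\mu'$ linearly to $\mu$ and $\nu'$ linearly to $\nu$. We keep the starting point $q_0$ fixed, and we let the point $x_4$ of each factor be the point $x_0$ of the factor applied next. This determines a motion of all the points $x_k$. For each generator, the two marked cosets in its domain either always coincide or never meet, and the same holds in its target. By isotopy extension in the domain and the target, we can deform the generators so that \eqref{eq:marks} continues to hold. By \eqref{eq:gaps}, the displacement $\tau$ moves linearly to $0$.

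Now each generator agrees with a single translation on its two marked cosets. In the second step, interpolate linearly between the generator and this translation. This preserves \eqref{eq:marks}, so the product fixes every $q_i$. In the third step, move the translations to the identity through translations. The product is then the identity throughout. A reparametrization makes the concatenated paths smooth.
\end{proof}

\section{Fragmentation and absorption}\label{Sec:frag}

Let $Q$ and $I_i$ be as above. Let $P\subset S^1$ consist of one point $p_i$ in each $I_i$. For $W\subset S^1$ we write $Z_W=W\times(0,\infty)$.

\begin{lem}[Fragmentation lemma]\label{Lem:frag}
Let $E,E'\in\cE$ agree outside a compact subset of $\Zo$. Suppose that both map $Z_{\{p_i\}}$ into $Z_{I_i}$, for every $i$. Then $Ev=uE'$ for some $u,v\in\cE$ with compact supports in $\Zo\setminus Z_Q$ and $\Zo\setminus Z_P$, respectively.
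\end{lem}

\begin{proof}
Put $k=E(E')^{-1}$, which has compact support in $\Zo$. Fix $i$, and let $L=E'(Z_{\{p_i\}})$. The lines $L$ and $k(L)$ lie in the strip $Z_{I_i}$ and are vertical near both ends. Choose a rectangle $\Delta$ with closure in this strip, so large that $L$ and $k(L)$ each cross it in a single arc from the bottom to the top, and that $k$ is the identity near its bottom, near its top, and beyond them.

By the Schoenflies theorem and uniqueness of tubular neighborhoods, there is a diffeomorphism $u'$ with compact support in $\Delta$ that agrees with $k$ near $L$. The form $d\big((u')^*\beta-\beta\big)$ has compact support in $\Delta\setminus L$. By Stokes' theorem, its integral over either component of $\Delta\setminus L$ is
\[
\pm\int_L(k^*\beta-\beta)=\pm\int_Ld\sigma_k=0.
\]
Moser's theorem, applied on the two components, gives $u_i\in G_c(\Delta)$ that agrees with $k$ near $L$.

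Let $u$ be the product of the $u_i$ over the $m$ strips, and put $v=E^{-1}uE'$. Then $v$ has compact support in $\Zo$. Near $Z_P$ we have $uE'=kE'=E$, so $v$ is the identity there.
\end{proof}

The next lemma is the displacement argument of Burago, Ivanov and Polterovich \cite{BIP08}. We include it because the location of the supports matters.

\begin{lem}[Absorption lemma]\label{Lem:absorb}
Let $\Delta=J\times(y_0,y_1)$ be a rectangle with $y_0>T>0$, and let $w\in G_c(\Delta)$ satisfy $\Cal(w)=0$. For every $T'>0$ there are area-preserving diffeomorphisms $U,F$ with compact supports in $\{y>T\}$, and $R,R'$ with compact supports in $\{y>T'\}$, such that
\[
w\,[R',R]=[U,F].
\]
\end{lem}

\begin{proof}
By Banyaga's theorem, $w=c_1\cdots c_l$ with $c_j=[r_j,r'_j]$ and $r_j,r'_j\in G_c(\Delta)$. Take $M>\max(y_1,T')$. Over an arc slightly larger than $J$, vertical translation is the Hamiltonian flow of a multiple of $x$. Cutting off this Hamiltonian, we obtain $F$ with compact support in $\{y>T\}$ such that $F(x,y)=(x,y+M)$ on $J\times(y_0,y_1+lM)$. The rectangles $F^j(\Delta)$, $0\le j\le l$, are disjoint, and those with $j\ge1$ lie in $\{y>T'\}$. Put
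\[
R=\prod_{j=1}^lF^jr_jF^{-j},\quad R'=\prod_{j=1}^lF^jr_j'F^{-j},\quad U=\prod_{j=0}^{l-1}F^j(c_{j+1}\cdots c_l)F^{-j}.
\]
Then $[U,F]=w\prod_{j=1}^lF^jc_j^{-1}F^{-j}=w\,[R,R']^{-1}$.
\end{proof}

\section{The Escape Trick and extension of actions}\label{Sec:escape}

We say that $b\in\Diff_0(S^1)$ has \emph{type $(P,Q)$} if its fixed set is $P\cup Q$, with $b'<1$ on $P$ and $b'>1$ on $Q$. Then $I_i$ is the basin of attraction of $p_i$.

\begin{lem}[Escape Trick]\label{Lem:escape}
Let $b$ have type $(P,Q)$, and put $B=\hat b$. Let $A,C\in\cE$ have compact supports in $Z$. Let $u,v\in\cE$ have compact supports in $\Zo\setminus Z_Q$ and $\Zo\setminus Z_P$, respectively, and suppose that
\begin{equation}\label{eq:twosides}
A\,(vB)\,A^{-1}=C\,(uB).
\end{equation}
Then, for every $T>0$, there are $A_*,B_*\in\cE$ that agree with $A,B$ outside a compact subset of $\Zo$ and satisfy
\[
[A_*,B_*]=Cw,
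\]
where $w\in G_c(\Delta)$ for a rectangle $\Delta$ whose closure lies in $\{y>T\}$.
\end{lem}

\begin{proof}
We may assume that $A,C,u,v$ are supported in $\{y<T\}$. Put $u_n=B^nuB^{-n}$ and $v_n=B^{-n}vB^n$. Uniformly on compact subsets of $S^1\setminus Q$, the points $b^n(x)$ approach $P$ and $(b^n)'(x)\to0$. Hence $\supp(u_n)$ escapes to $y=\infty$, and its projection to $S^1$ approaches $P$. The same holds for $v_n$, with $Q$ in place of $P$. Fix $n$ so large that both supports lie in a rectangle $\Delta$ whose closure is in $\{y>T\}$. Then $u_n$ commutes with $A$, $C$ and $v$. Put
\[
B_*=v_nuB,\qquad A_*=AB^nB_*^{-n}.
\]
Since $B_*=B$ outside a compact subset of $\Zo$, the map $B^nB_*^{-n}$ has compact support in $\Zo$. By \eqref{eq:twosides},
\[
A_*B_*A_*^{-1}=A\,(B^nB_*B^{-n})\,A^{-1}=A\,vu_nB\,A^{-1}=u_n\,CuB.
\]
Multiplying on the right by $B_*^{-1}$, we get $[A_*,B_*]=Cu_nv_n^{-1}$.
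\end{proof}

Conjugating maps of the form $B^nB_*^{-n}$ are familiar from Mather's work on commutators \cite{Mather74}. Here $n$ stays finite, so nothing needs to be known about the dynamics of $B_*$.

\begin{prop}\label{Prop:criterion}
Let $g\ge2$ and $e(\rho)=0$. Suppose that there is a handle $(a,b)$ such that
\begin{itemize}
\item $\rho(b)$ has type $(P,Q)$;
\item $\rho(a)(p_i)\in I_i$ for every $i$;
\item $Q$ is interlaced for $\rho(\Gamma_g)$.
\end{itemize}
Then $\rho$ has a collar extension.
\end{prop}

\begin{proof}
We use the presentation \eqref{eq:pres}, and denote lifts of the generators to $\tD$ by the same letters. We choose $b$ to fix all $p_i,q_i\in\RR$, and $a$ so that $a(p_0)\in I_0$. By monotonicity, $a(p_i)\in I_i$ for all $i\in\ZZ$.

\emph{Step 1: the cut-off.}
Put $c=\prod_j[a_j,b_j]$. Since $e(\rho)=0$, we have $c=[a,b]$ in $\tD$. This is the only place where the Euler number is used. It gives
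\[
c^{-1}a(p_i)=bab^{-1}(p_i)=ba(p_i)\in I_i,
\]
so $a(p_i)\in I_i\cap c(I_i)$. Take the paths $a_{j,s},b_{j,s}$ and $c_s$ of Lemma~\ref{Lem:deform}.

The sets $I_i\cap c_s(I_i)$ are non-empty open intervals that depend continuously on $s$. So there are smooth paths $z_i(s)\in I_i\cap c_s(I_i)$ with $z_{i+m}=z_i+1$, equal to $a(p_i)$ for $s\le0$ and to $p_i$ for $s\ge1$. There is a path $\alpha_s$ from $a$ to the identity with $\alpha_s(p_i)=z_i(s)$. Indeed, isotopy extension gives one family with these values that starts at $a$, and one that ends at the identity, and we take a convex combination of the two. Thus
\begin{equation}\label{eq:open}
\alpha_s(p_i)\in I_i\quad\text{and}\quad c_s^{-1}\alpha_s(p_i)\in I_i\qquad\text{for all }i,s.
\end{equation}

Let $A,A_j,B_j$ be slow lifts of $\alpha_s,a_{j,s},b_{j,s}$, with a common small $\kappa$. Put $C=\prod_j[A_j,B_j]$ and $B=\hat b$. The inclusions \eqref{eq:open} hold with a uniform margin. By Lemma~\ref{Lem:slow}, both $A$ and $C^{-1}A$ map $Z_{\{p_i\}}$ into $Z_{I_i}$. So does $BAB^{-1}$, because $B$ preserves these two sets.

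\emph{Step 2: the defect escapes.}
The maps $E=C^{-1}A$ and $E'=BAB^{-1}$ agree near $\partial Z$, and both are the identity for large $y$. Lemma~\ref{Lem:frag} gives $u,v$ with $C^{-1}Av=uBAB^{-1}$, which is \eqref{eq:twosides}. Choose $T$ so that all $A_j,B_j$ are supported in $\{y<T\}$. Lemma~\ref{Lem:escape} gives $[A_*,B_*]=Cw$, where $w$ is supported in a rectangle above height $T$. Since $w$ is a product of commutators in $\cE$, we have $\Cal(w)=0$.

The maps $A_*$ and $B_*B^{-1}$ have compact supports. Let $B'$ be a cut-off of $\hat b$ that equals $B$ on $\supp(A_*)$, and put $B_\circ=B_*B^{-1}B'$. Then $B_\circ$ has compact support and equals $B_*$ on $\supp(A_*)$. Hence $[A_*,B_\circ]=[A_*,B_*]=Cw$.

\emph{Step 3: the defect is absorbed.}
Choose $T'$ so that $A_*$ and $B_\circ$ are supported in $\{y<T'\}$, and take $U,F,R,R'$ from Lemma~\ref{Lem:absorb}. The maps $R,R'$ commute with $A_*,B_\circ$, and the maps $U,F$ commute with all $A_j,B_j$. Therefore
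\[
[A_*R',B_\circ R]=Cw\,[R',R]=C\,[U,F]=[A_1U,B_1F]\prod_{j\ge2}[A_j,B_j].
\]
This is the relation in \eqref{eq:pres}. Each of the $2g$ maps in it has compact support and equals the required cotangent lift near $\partial Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:direct}]
The condition $e(\rho)=0$ is necessary by Theorem~\ref{Thm:KM}, and for the disk by \cite{Tsuboi00}. Assume that it holds. By Lemma~\ref{Lem:collar}, it suffices to find a collar extension.

(1) Let $p$ and $q$ be the attracting and repelling points of $\rho(b)$. Replacing $b$ by $b^{-1}$ if necessary, we have $\rho(a)(p)\ne q$. Proposition~\ref{Prop:criterion} applies with $Q=\{q\}$.

(2) Take a handle $(a,b)$ with $\rho(b)=\id$. If $g=1$, send $a$ to a cut-off of $\widehat{\rho(a)}$ and $b$ to the identity. Suppose that $g\ge2$, and let $f$ be a hyperbolic element of $\PSL_2(\RR)$. Define $\rho_0$ by $\rho_0(a)=\id$ and $\rho_0(b)=f$, leaving the other generators unchanged. This is an action with Euler number zero, and by (1) it has a collar extension. Let $A,B$ be the images of $a,b$ in that extension. Near $\partial Z$ we have $A=\id$ and $B=\hat f$.

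Let $W_1$ be a cut-off of $\hat f^{-1}$ whose support is disjoint from $\supp(A)$. Then $BW_1$ is the identity near $\partial Z$. Let $W_2$ be a cut-off of $\widehat{\rho(a)}$ whose support is disjoint from $\supp(BW_1)$. We have
\[
[AW_2,BW_1]=[A,BW_1]=[A,B].
\]
Replacing $(A,B)$ by $(AW_2,BW_1)$ gives a collar extension of $\rho$.

(3) Suppose first that the image lies in a one-parameter subgroup, generated by a vector field $\xi(x)\partial_x$. This covers $g=1$, and all images that fix a point of the hyperbolic plane. Since $H_1(\Gamma_g;\ZZ)$ is free, $\rho$ factors through a homomorphism $\Gamma_g\to\RR$. Compose it with the flow of the Hamiltonian $y\xi(x)\chi(y)$, where $\chi$ has compact support and equals $1$ near $0$. This is a collar extension. In the remaining cases $g\ge2$.

If the image fixes a point of $S^1$, then some standard generator $b$ is hyperbolic, since otherwise we are in the previous case. Its partner $a$ fixes one of the fixed points of $b$, so (1) applies.

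Suppose that the image preserves a pair of points and permutes them non-trivially. The resulting homomorphism $\Gamma_g\to\ZZ/2$ is the intersection number with a non-separating simple closed curve. For a handle $(a,b)$ disjoint from this curve, $\rho(a)$ and $\rho(b)$ fix both points. So $\rho(b)$ is hyperbolic or trivial, and (1) or (2) applies.

Otherwise $\rho$ is non-elementary. By Gallo, Kapovich and Marden \cite[Section 3]{GKM00}, there is a handle whose two loops are sent to hyperbolic elements generating a non-elementary group. So (1) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}(1) and Corollary~\ref{Cor:H2}]
The stabilized action has the same Euler number as $\rho$, and it satisfies the hypothesis of Theorem~\ref{Thm:direct}(2). This proves Theorem~\ref{Thm:main}(1).

Every class in $H_2(\Diff_0(S^1);\ZZ)$ is represented by a surface group action, and stabilization does not change the class. So the image of $\res_*$ contains the kernel of the Euler class. The opposite inclusion holds because $\res^*\eu=0$. A real class in $\ker(\res^*)$ vanishes on the kernel of $\eu\colon H_2(\Diff_0(S^1);\ZZ)\to\ZZ$, and is therefore a multiple of $\eu$.
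\end{proof}

\section{Extension on a subgroup of finite index}\label{Sec:virtual}

We use the following structure theorem of Margulis and Ghys \cite{Margulis00}, \cite[Section 5]{Ghys01}. An orientation-preserving circle action with no finite orbit becomes minimal after the gaps of its minimal set are collapsed. A minimal action is either conjugate to an action by rotations, or is an $m$-fold cover, with $m\ge1$, of an action in which every proper closed arc can be mapped into every non-empty open arc.

The next lemma produces an element whose fixed points are all hyperbolic. Such elements were found by Deroin, Kleptsyn and Navas \cite{DKN07}. We need to know where the fixed points lie, so we give the distortion argument, which goes back to Sacksteder.

\begin{lem}\label{Lem:element}
Let $g\ge2$, and let $\rho$ be injective with no finite orbit. There are an action of $\Gamma_g$ on a circle $\bar S$, an equivariant continuous monotone map $\pi\colon S^1\to\bar S$ of degree $m\ge1$, points $\bar p\ne\bar q$ of $\bar S$, and $b\in\Gamma_g$ such that $\rho(b)$ has type $(P,Q)$, where $P=\pi^{-1}(\bar p)$ and $Q=\pi^{-1}(\bar q)$ have $m$ points each.
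\end{lem}

\begin{proof}
We omit $\rho$ from the notation. Suppose that the associated minimal action is conjugate to an action by rotations. Then some generator has irrational rotation number. By Denjoy's theorem there are no gaps, so the image of $\rho$ is abelian, contrary to injectivity. Thus the second alternative holds. Let $\pi$ be the collapsing map followed by the $m$-fold covering.

The preimage of a proper closed arc $\bar W\subset\bar S$ consists of $m$ closed arcs. If $\gamma\bar W\subset\bar W$, then $\gamma$ induces a cyclic shift of these arcs. Hence
\begin{equation}\label{eq:shift}
\gamma^m\text{ maps each component of }\pi^{-1}(\bar W)\text{ into itself.}
\end{equation}

Choose disjoint closed arcs $\bar U,\bar V\subset\bar S$. Choose disjoint open arcs $\bar U_1,\bar U_2\subset\bar U$ and $\bar V_1,\bar V_2\subset\bar V$, and elements $\gamma_1,\gamma_2$ with $\gamma_j(\bar S\setminus\bar V_j)\subset\bar U_j$. Then also $\gamma_j^{-1}(\bar S\setminus\bar U_j)\subset\bar V_j$. Put $U=\pi^{-1}(\bar U)$ and $V=\pi^{-1}(\bar V)$. After passing to $m$-th powers, $\gamma_j$ maps each component of $U$ into itself, and $\gamma_j^{-1}$ maps each component of $V$ into itself.

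The images of $U$ under the $2^k$ positive words of length $k$ in $\gamma_1,\gamma_2$ are disjoint, so their average measure is at most $2^{-k}$. The same is true for $V$ and the inverse words. For a word $b=\gamma_{j_n}\cdots\gamma_{j_1}$, consider
\[
\sum_{k=0}^n\Big(\frac32\Big)^k\Big(\big|\gamma_{j_k}\cdots\gamma_{j_1}(U)\big|+\big|\gamma_{j_{n-k+1}}^{-1}\cdots\gamma_{j_n}^{-1}(V)\big|\Big).
\]
Its average over all words of length $n$ is at most $2\sum_k(3/4)^k=8$. Choose $b$ for which it is at most $8$. Let $L$ be a Lipschitz constant for the four functions $\log(\gamma_j^{\pm1})'$. By the chain rule, $\log b'$ varies by at most $8L$ on each component of $U$. Also $|b(U)|\le8(2/3)^n$. Hence $b'<1$ on $U$ if $n$ is large. In the same way, $(b^{-1})'<1$ on $V$.

It follows that $b$ has exactly one fixed point in each component of $U$, which is attracting and hyperbolic. It has exactly one in each component of $V$, which is repelling and hyperbolic. It has no others, since $b(S^1\setminus V)\subset U$. So $b$ has type $(P,Q)$, where
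\[
P=\bigcap_{k\ge0}b^k(U)=\pi^{-1}\Big(\bigcap_{k\ge0}b^k(\bar U)\Big).
\]
The last intersection is an arc or a point, and it is a point $\bar p$ because $P$ is finite. The same argument applies to $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}(2)]
Necessity follows from the multiplicativity of the Euler number. Assume that $e(\rho)=0$. If $\rho(b)=\id$ for some $b\ne1$, then by Lemma~\ref{Lem:cross} the element $b$ belongs to a handle of a subgroup of finite index. Theorem~\ref{Thm:direct}(2) applies to this subgroup.

Otherwise, take $\pi,\bar p,\bar q,b$ from Lemma~\ref{Lem:element}. Every image $\gamma Q=\pi^{-1}(\gamma\bar q)$ has $m$ points. If $\gamma\bar q\ne\bar q$, it meets each of the $m$ components of $S^1\setminus Q$. So $Q$ is interlaced.

Let $a_0$ cross $b$. We cannot have both $a_0\bar p=\bar q$ and $a_0^2\bar p=\bar q$, since $\bar p\ne\bar q$. Replacing $a_0$ by its square if necessary, assume that $a_0\bar p\ne\bar q$. Choose a closed arc $\bar W$ with $\bar p$ in its interior, such that neither $\bar W$ nor $a_0\bar W$ contains $\bar q$. For large $k$ we have $b^ka_0\bar W\subset\bar W$. Put $a=(b^ka_0)^m$. By \eqref{eq:shift}, $\rho(a)(p_i)\in I_i$ for all $i$. By Lemma~\ref{Lem:cross}, $a$ crosses $b$, and $(a,b)$ is a handle of a subgroup of finite index. Proposition~\ref{Prop:criterion} and Lemma~\ref{Lem:collar} finish the proof.
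\end{proof}

\section{Simplicity up to the boundary}\label{Sec:normal}

Let $f_t$ be an isotopy of $N$ from the identity to an element of $G(N)$. Its \emph{flux} is Fathi's mass flow \cite{Fathi80}, that is, the functional
\[
H^1(N;\RR)\ni[\lambda]\longmapsto\int_N\Big(\int_{t\mapsto f_t(z)}\lambda\Big)\,\omega(z).
\]
It is additive, and it depends only on the homotopy class of the isotopy with fixed endpoints. For isotopies in $G_\partial(N)$, it equals $\Flux_\lambda(f_1)$ up to a fixed sign. The group $K(N)$ consists of the endpoints of the isotopies in $G(N)$ with zero flux. It is normal in $G(N)$, with abelian quotient.

\subsection{Germs along the boundary}
Let $\cG$ be the group of germs along $\partial Z$ of area-preserving diffeomorphisms that fix $\partial Z$ pointwise. For $u\in\cG$, write $u(x,y)=(X,Y)$. Along $\partial Z$ we have $\partial Y/\partial y=1$, so $(x,Y)$ are coordinates near $\partial Z$. The form $(y-Y)\,dx+(X-x)\,dY$ is closed and vanishes at $\partial Z$. Hence
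\begin{equation}\label{eq:gen}
X=x+\partial_YS,\qquad y=Y+\partial_xS
\end{equation}
for a unique germ $S(x,Y)=O(Y^2)$. Conversely, every such $S$ defines an element of $\cG$.

If $\chi$ is a cut-off function equal to $1$ near $0$, then $\partial_x\partial_Y\big(\chi(Y/\delta)S\big)=O(\delta)$. So for small $\delta$, the functions $t\chi(Y/\delta)S$, $0\le t\le1$, define an isotopy that is supported in a thin collar, fixes $\partial Z$, and ends at a representative of $u$. Its Hamiltonian vanishes on $\partial Z$ and outside the collar, so its flux is zero.

In the next lemma we treat Taylor series and flat germs separately. This is the usual scheme when there is no area condition; compare \cite{Sergeraert77,Rybicki98}. The infinite product in the proof is the one used in Sternberg's linearization theorem.

\begin{lem}\label{Lem:germs}
Let $\cH$ be a group of area-preserving germs along $\partial Z$ that is normalized by $\cG$ and induces the group $\Diff_0(S^1)$ on $\partial Z$. Then $\cG$ is generated by the commutators $[u,h]$ with $u\in\cG$ and $h\in\cH$.
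\end{lem}

\begin{proof}
Let $\cN\subset\cG\cap\cH$ be the subgroup generated by these commutators. For $k\ge2$, let $\cG_k$ consist of the germs with $S=O(Y^k)$, and put $\cG_\infty=\bigcap_k\cG_k$.

\emph{Taylor series.}
If $S=\varphi(x)Y^k+O(Y^{k+1})$, then \eqref{eq:gen} gives
\[
u(x,y)=\big(x+k\varphi(x)y^{k-1},\,y\big)+O(y^k).
\]
Thus $u\mapsto\varphi$ identifies $\cG_k/\cG_{k+1}$ with $C^\infty(S^1)$. Conjugation by an area-preserving germ with boundary value $f$ preserves $\cG_k$, and acts on this quotient by
\[
f_*\varphi=\big((f')^k\varphi\big)\circ f^{-1}.
\]
In particular, $\cG_k/\cG_{k+1}$ is central in $\cG/\cG_{k+1}$.

Choose $h_1,h_2\in\cH$ whose boundary values are a Diophantine rotation $f_1$ and a map $f_2$ that is not a rotation. By Fourier series, the image of $1-f_{1*}$ is the space of functions of mean zero. The function $1-f_{2*}1$ has mean $1-\int(f_2')^{k+1}dx$, which is negative by Jensen's inequality. Hence every element of $\cG_k$ is congruent modulo $\cG_{k+1}$ to $[v_1,h_1][v_2,h_2]$, for some $v_1,v_2\in\cG_k$.

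Given $u\in\cG$, we can now solve $u\equiv[u_1,h_1][u_2,h_2]$ modulo $\cG_k$ by induction on $k$, replacing $u_i$ by $u_iv_i$ at each step. The Taylor coefficients of the generating functions of $u_1$ and $u_2$ stabilize, and Borel's lemma realizes the limits. Therefore $\cG=\cN\cG_\infty$.

\emph{Flat germs.}
Take $f\in\Diff_0(S^1)$ with $f(x)=x/2$ for $|x|\le1/3$. Let $0<r\le1/4$. We claim that every $\phi\in\cG_\infty$ supported in $\{|x|\le r\}$ equals $[u,\hat f]$ for some $u\in\cG_\infty$ supported in $\{|x|\le r\}$.

Represent $\phi$ by an area-preserving map of the upper half-plane with compact support in $\{|x|\le r\}$. Put $D(x,y)=(x/2,2y)$ and $\phi_n=D^n\phi D^{-n}$. Conjugation by $D^n$ multiplies derivatives of order $k$ by at most $2^{n(k+1)}$. On the other hand, all derivatives of $\phi-\id$ are $O(y^j)$ for every $j$, and they are evaluated at height $2^{-n}y$. Hence
\[
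|\phi_n-\id|=O(2^{-n}y^2),\qquad\|\phi_n-\id\|_{C^k(\{y\le1\})}=O(2^{-n})\quad\text{for every }k.
\]
By the first estimate, all partial products keep a fixed neighborhood of the boundary inside $\{y\le1\}$. By the second, $u=\lim_n\phi_0\phi_1\cdots\phi_n$ converges there in $C^\infty$. The limit is flat, area-preserving and supported in $\{|x|\le r\}$. It satisfies $u=\phi\,DuD^{-1}$, which proves the claim.

The group $\cH$ contains an element of $\cG\hat f$. Since $\cG=\cN\cG_\infty$, it contains an element $h=\psi\hat f$ with $\psi\in\cG_\infty$. Multiplying the generating function of $\psi$ by a cut-off in $x$, we obtain $\psi_1\in\cG_\infty$ that is supported in $\{|x|\le1/4\}$ and equals $\psi$ near $\{|x|\le1/5\}$. By the claim, $\psi_1\hat f=u_0\hat fu_0^{-1}$ for some $u_0\in\cG_\infty$. Then $h'=u_0^{-1}hu_0\in\cH$ agrees with $\hat f$ near the segment $\{|x|\le1/5\}$ of $\partial Z$.

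Consequently, every $\phi\in\cG_\infty$ supported in $\{|x|\le1/6\}$ is of the form $[u,\hat f]=[u,h']$, and so lies in $\cN$. The same argument can be centered at any point of $S^1$. Finally, let $\chi_1,\dots,\chi_l$ be a partition of unity on $S^1$ with supports in arcs of length less than $1/3$. Given a flat $S$, let $w_j$ be the germ generated by $(\chi_1+\dots+\chi_j)S$. Each $w_{j-1}^{-1}w_j$ is supported over $\supp(\chi_j)$, so $w_l\in\cN$. Thus $\cG_\infty\subset\cN$.
\end{proof}

\subsection{Normal subgroups}

\begin{proof}[Proof of Theorem~\ref{Thm:normal}]
Let $H\ne\{\id\}$ be normal in $K(N)$. Some $h\in H$ moves an interior disk off itself. Its commutator with a non-trivial area-preserving map supported in that disk is a non-trivial element of $H\cap\ker(\Flux_\partial)$. By the simplicity theorem of \cite{KM25}, $H$ contains $\ker(\Flux_\partial)$.

Suppose that $H\not\subset\ker(\res)$. We show that $H=K(N)$. Let $\widetilde K$ be the group of homotopy classes of isotopies in $G(N)$ with zero flux, and let $\widetilde H\subset\widetilde K$ be the preimage of $H$. Restriction to the boundary gives a homomorphism $\widetilde K\to\tD$, whose kernel we denote by $\widetilde K_0$. It is surjective, as one sees from the Hamiltonians $y\xi_t(x)\chi(y)$ in a collar. The group $\Diff_0(S^1)$ is simple and its central extension $\tD$ is perfect \cite{Thurston74}. Hence $\widetilde H$ maps onto $\tD$, and it suffices to show that $\widetilde K_0\subset\widetilde H$.

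Taking the germ of the endpoint gives a homomorphism $\widetilde K_0\to\cG$. It is surjective by the construction following \eqref{eq:gen}. By Lemma~\ref{Lem:germs}, applied to the germs of the elements of $H$, the subgroup $[\widetilde K_0,\widetilde H]\subset\widetilde K_0\cap\widetilde H$ already maps onto $\cG$.

It remains to consider an element of $\widetilde K_0$ whose endpoint $f$ is the identity near $\partial N$. Its restriction to the boundary is a contractible loop. Restriction to the boundary is a fibration, and the space of collars is contractible. So the isotopy is homotopic, with fixed endpoints, to one that is the identity near $\partial N$. By Moser's theorem, the latter can be taken in $G_\partial(N)$. Its flux is still zero, so $f\in\ker(\Flux_\partial)\subset H$. This proves that $H=K(N)$.

The commutator subgroup of $K(N)$ acts non-trivially on $\partial N$, so it equals $K(N)$. Since $G(N)/K(N)$ is abelian, $K(N)=[G(N),G(N)]$.
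\end{proof}

\begin{thebibliography}{GKM00}

\bibitem[Ban78]{Banyaga78}
A.~Banyaga, \emph{Sur la structure du groupe des diff\'eomorphismes qui pr\'eservent une forme symplectique}, Comment. Math. Helv. \textbf{53} (1978), 174--227.

\bibitem[Bow11]{Bowden11}
J.~Bowden, \emph{Flat structures on surface bundles}, Algebr. Geom. Topol. \textbf{11} (2011), 2207--2235.

\bibitem[BIP08]{BIP08}
D.~Burago, S.~Ivanov and L.~Polterovich, \emph{Conjugation-invariant norms on groups of geometric origin}, Groups of diffeomorphisms, Adv. Stud. Pure Math. \textbf{52} (2008), 221--250.

\bibitem[DKN07]{DKN07}
B.~Deroin, V.~Kleptsyn and A.~Navas, \emph{Sur la dynamique unidimensionnelle en r\'egularit\'e interm\'ediaire}, Acta Math. \textbf{199} (2007), 199--262.

\bibitem[Fat80]{Fathi80}
A.~Fathi, \emph{Structure of the group of homeomorphisms preserving a good measure on a compact manifold}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{13} (1980), 45--93.

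\bibitem[GKM00]{GKM00}
D.~Gallo, M.~Kapovich and A.~Marden, \emph{The monodromy groups of Schwarzian equations on closed Riemann surfaces}, Ann. of Math. (2) \textbf{151} (2000), 625--704.

\bibitem[GG04]{GG04}
J.-M.~Gambaudo and \'E.~Ghys, \emph{Commutators and diffeomorphisms of surfaces}, Ergodic Theory Dynam. Systems \textbf{24} (2004), 1591--1617.

\bibitem[Ghy91]{Ghys91}
\'E.~Ghys, \emph{Prolongements des diff\'eomorphismes de la sph\`ere}, Enseign. Math. (2) \textbf{37} (1991), 45--59.

\bibitem[Ghy01]{Ghys01}
\'E.~Ghys, \emph{Groups acting on the circle}, Enseign. Math. (2) \textbf{47} (2001), 329--407.

\bibitem[Gol09]{Goldman09}
W.~M.~Goldman, \emph{Trace coordinates on Fricke spaces of some simple hyperbolic surfaces}, Handbook of Teichm\"uller theory, Vol.~II, Eur. Math. Soc., 2009, 611--684.

\bibitem[KM25]{KM25}
K.~Kim and S.~Maruyama, \emph{The Euler class and flux homomorphisms under non-orientability}, arXiv:2508.12874.

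\bibitem[Mar00]{Margulis00}
G.~Margulis, \emph{Free subgroups of the homeomorphism group of the circle}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{331} (2000), 669--674.

\bibitem[Mat74]{Mather74}
J.~N.~Mather, \emph{Commutators of diffeomorphisms}, Comment. Math. Helv. \textbf{49} (1974), 512--528.

\bibitem[Mos65]{Moser65}
J.~Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

\bibitem[Ryb98]{Rybicki98}
T.~Rybicki, \emph{Commutators of diffeomorphisms of a manifold with boundary}, Ann. Polon. Math. \textbf{68} (1998), 199--210.

\bibitem[Sco78]{Scott78}
P.~Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. (2) \textbf{17} (1978), 555--565; correction, ibid. \textbf{32} (1985), 217--220.

\bibitem[Ser77]{Sergeraert77}
F.~Sergeraert, \emph{Feuilletages et diff\'eomorphismes infiniment tangents \`a l'identit\'e}, Invent. Math. \textbf{39} (1977), 253--275.

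\bibitem[Thu74]{Thurston74}
W.~Thurston, \emph{Foliations and groups of diffeomorphisms}, Bull. Amer. Math. Soc. \textbf{80} (1974), 304--307.

\bibitem[Tsu00]{Tsuboi00}
T.~Tsuboi, \emph{The Calabi invariant and the Euler class}, Trans. Amer. Math. Soc. \textbf{352} (2000), 515--524.

\end{thebibliography}

\end{document}
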